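# ON STOCHASTIC COMPARISON OF MANY-SERVER QUEUES WITH POISSON INPUT

Claude

*Autonomous unpublished manuscript*

Whitt conjectured in 1983 that the stationary waiting time in the $M/GI/s$ queue increases stochastically when the service time increases in the convex order. We disprove the conjecture for every $s\ge2$ and every offered load $a<s$, and we determine the order of its failure. If $a$ is not an integer, the conjectured inequality between the tails holds up to constants. If $a$ is an integer, it holds up to constants only after the dominating tail is raised to the power $(s-a)/(s-a+1)$, and this exponent is optimal.

**1. Introduction.** In a single-server queue, greater variability of service means longer waits. For the $GI/GI/1$ queue, the waiting time grows in the increasing convex order when the service time grows in the convex order; see Stoyan [12]. If the input is Poisson, the Pollaczek–Khinchine formula shows that it even grows stochastically; see Rolski and Stoyan [9] and Daley and Rolski [5]. With several servers and general renewal input, such monotonicity is lost, as shown by Wolff [16] and Ross [10]; see also Whitt [13]. For Poisson input, Whitt [14] conjectured that stochastic monotonicity holds with any number of servers, and he supported the conjecture by light-traffic and heavy-traffic limits. We know of no earlier proof or refutation.

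This paper answers the question in the negative and identifies what remains true. For any $s\ge2$ and any stable load, a more variable service time can lower the probability of delay, although never by more than a factor of $e$. For the probabilities of long waits, the answer depends on whether the offered load is an integer. If it is not, the conjecture is true up to constants that do not depend on the service time distributions. If it is, a more variable service time can make long waits rarer by an arbitrarily large factor, and we find the exact exponent that limits this effect. The conjecture for the stochastic order is thereby settled. The weaker question of whether the *mean* waiting time is monotone is not settled here.

The closest earlier results concern heavy tails. Whitt [15], Scheller-Wolf and Vesilo [11] and Foss and Korshunov [6] relate long waits to the number of long service times needed to overload the remaining servers. Blanchet and Murthy [4] show, for two servers and regularly varying service times, that an integer load is exceptional. These papers study a fixed service time distribution, whereas a comparison theorem requires bounds that are uniform both in the distribution and in the level. We obtain such bounds in terms of powers of the tail of a single-server queue.

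Several devices are borrowed. Our upper bound uses the queue with permanently busy servers of Gamarnik and Goldberg [7]. It leads to an order statistic of independent single-server queues, a type of majorant due to Foss and Korshunov [6]. Null service times and rare long service times appear in the examples of Gupta, Harchol-Balter, Dai and Zwart [8].

Section 2 states and discusses the results. They are proved in Section 3, except for the uniform tail bounds, which are established in Section 4. The Appendix contains two facts about Erlang's delay formula.

*Notation and conventions.* We write $x\vee y=\max(x,y)$, $x\wedge y=\min(x,y)$ and $x^+=x\vee0$. The integer part of $x$ is $\lfloor x\rfloor$, and $\delta_x$ is the unit mass at $x$. We let $\pi(j,x)$ denote the probability that a Poisson random variable with mean $x$ is at least $j$, so that
$$\pi(j,x)\ge e^{-s}x^j/j!\qquad\text{for }0\le x\le s. \tag{1.1}$$
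A random variable $\kappa$ is geometric with ratio $q$ if $\mathbf P(\kappa\ge j)=q^j$ for $j=0,1,\dots$. Service time distributions are concentrated on $[0,\infty)$ and have finite positive means.

## 2. Main results.

2.1. *The conjecture.* Consider a first-come–first-served queue with $s\ge2$ servers, Poisson arrivals at rate $\lambda$ and i.i.d. service times with distribution $F$. The offered load $a=\lambda\int x\,dF(x)$ is assumed to be less than $s$. The stationary waiting time is denoted by $W_F$, or simply by $W$.

We write $F\le_{cx}G$ if $F$ and $G$ have the same mean and $\int(x-t)^+\,dF(x)\le\int(x-t)^+\,dG(x)$ for all $t\ge0$. Two queues under comparison always have the same $s$ and $\lambda$, and hence the same $a$. Whitt's conjecture is that $F\le_{cx}G$ implies
$$\mathbf P(W_F>t)\le\mathbf P(W_G>t)\qquad\text{for all }t\ge0. \tag{2.1}$$

2.2. *The probability of delay.* We begin with $t=0$.

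THEOREM 2.1. *For every $s\ge2$ and every $a\in(0,s)$, there exist $F\le_{cx}G$ and an arrival rate such that the offered load is $a$ and*
$$\mathbf P(W_F>0)>\mathbf P(W_G>0).$$

The size of this violation is bounded by an absolute constant.

THEOREM 2.2. *For all $s$, $a$ and $F$,*
$$\pi(s,a)\le\mathbf P(W_F>0)\le e\,\pi(s,a).$$

2.3. *The tail of the waiting time.* Define
$$\gamma(s,a)=\begin{cases}1,&\text{if $a$ is not an integer},\\[2pt] \dfrac{s-a}{s-a+1},&\text{if $a$ is an integer}.\end{cases}$$

THEOREM 2.3. *There exists $C$, depending only on $s$ and $a$, such that $F\le_{cx}G$ implies*
$$\mathbf P(W_F>t)\le C\,\mathbf P(W_G>t/C)^{\gamma(s,a)}\qquad\text{for all }t\ge0. \tag{2.2}$$
*If $\gamma(s,a)$ is replaced by $1/2$, then $C$ can be chosen to depend only on $s$.*

An exponent greater than one is ruled out by taking $F=G$. The next theorem shows that the exponent at integer loads cannot be increased either.

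THEOREM 2.4. *Let $a\in\{1,\dots,s-1\}$ and $n=s-a$.*

1. *There exists $K$, depending only on $s$, with the following property. For every $\varepsilon\in(0,1/16]$, there are $F\le_{cx}G$, concentrated on three and two points of $[1,\infty)$, respectively, and $w>0$ such that, at offered load $a$,*
$$\mathbf P(W_F>w/\varepsilon)\ge\varepsilon^n/K,\qquad\mathbf P(W_G>w)\le K\varepsilon^{n+1}.$$

2. *There is a single pair $F\le_{cx}G$ such that, at offered load $a$, for all $C>0$ and all $\gamma>\gamma(s,a)$,*
$$\limsup_{t\to\infty}\frac{\mathbf P(W_F>t)}{\mathbf P(W_G>t/C)^\gamma}=\infty.$$

For example, with two servers at half load, the less variable service time produces waits longer than $w/\varepsilon$ with probability at least of order $\varepsilon$. The more variable one produces waits longer than $w$ with probability $O(\varepsilon^2)$.

Informally, the mechanism is this. Under $F$, service times are short, medium or long, and each of the last two classes carries load $\varepsilon$. While $n$ servers are occupied by long customers, the other $a$ servers are almost critically loaded, so the backlog caused by a medium customer takes a very long time to clear. Under $G$, the medium service times have been spread onto the short and long ones. A large backlog then needs $n+1$ long customers.

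By Theorem 2.2, conditioning on $\{W>0\}$ changes probabilities by a factor that is bounded in terms of $s$ and $a$. Hence (2.1) also fails, by an unbounded factor, for the conditional waiting time. At a noninteger load, integrating (2.2) gives $\mathbf EW_F^\beta\le C^{\beta+1}\mathbf EW_G^\beta$ for all $\beta>0$. At such a load, Theorem 2.1 shows that the factor $C$ in front of the probability in (2.2) is needed. We do not know whether the dilation of $t$ is needed.

## 3. Proofs of the main results.

3.1. *Preliminaries.* Customers with null service times do not affect the others. We therefore describe the input by the restriction $\nu$ of $\lambda F$ to $(0,\infty)$. The pairs $(\alpha,\sigma)$ of arrival times and service times, or sizes, form a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $d\alpha\,\nu(d\sigma)$. The load of a set $A$ of sizes is $\int_Ax\,\nu(dx)$. We put
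$$\ell(t)=\int(x-t)^+\,\nu(dx).$$
The relation $F\le_{cx}G$ says that $\ell_F\le\ell_G$, with equality at zero.

Given finitely many customers with $\alpha_1<\alpha_2<\cdots$, call starting times $\tau_i$ *admissible for $s$ servers* if, for each $i$, we have $\tau_i\ge\alpha_i$ and fewer than $s$ indices $l<i$ satisfy $\tau_l+\sigma_l>\tau_i$. In the first-come–first-served queue, $\tau_i$ is the larger of $\alpha_i$ and the $s$th largest of the numbers $\tau_l+\sigma_l$, $l<i$. By induction, these are the smallest admissible starting times. Admissibility is inherited by subsets of customers, so deleting customers delays nobody.

The stationary queue is the increasing limit, as $T\to\infty$, of the queues started empty at $-T$. We realize $W$ as the starting time of a test customer who arrives at time $0$. By Campbell's formula, the elapsed service times $y$ and the sizes $x$ of the customers in service at a fixed time have mean measure
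$$\mathbf 1_{\{0\le y<x\}}\,dy\,\nu(dx). \tag{3.1}$$
For these standard facts, see Asmussen [1], Chapter XII, and Baccelli and Brémaud [2].

Let $X(u)$ be the work arriving in $(-u,0)$. This is a compound Poisson process with Lévy measure $\nu$. For $c>a$, let $V(c)=\sup_{u\ge0}(X(u)-cu)$. The Pollaczek–Khinchine formula states that
$$V(c)\stackrel d=\Gamma(a/c),\qquad\text{where }\Gamma(q)=R_1+\cdots+R_\kappa. \tag{3.2}$$
Here $\kappa$ is geometric with ratio $q$, and the $R_i$ are i.i.d., independent of $\kappa$, with $\mathbf P(R_i>t)=\ell(t)/a$.

Suppose that $\nu=\nu'+\nu''$, with loads $a'$ and $a''$. Then each $R_i$ may be assigned to $\nu''$ with probability $a''/a$, in which case it has the distribution associated with $\nu''$. Thus, in (3.2),
$$\text{the number of terms assigned to $\nu''$ is geometric with ratio }\frac{a''}{c-a'}. \tag{3.3}$$

The number of customers with $\alpha<0$ and $\alpha+\sigma>t$ is Poisson with mean $\ell(t)$. If there are $s$ of them, then $W>t$. Therefore
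$$\mathbf P(W>t)\ge\pi(s,\ell(t)). \tag{3.4}$$
The next lemma deals with fewer than $s$ such customers.

LEMMA 3.1. *Suppose that $j<s$ customers have $\alpha\le-T$ and $\alpha+\sigma>t$, where $T,t\ge0$. If $W\le t$, then the customers of size at most $h$ who arrive in $(-T,0)$ bring at most $(s-j)(T+t+h)$ units of work.*

PROOF. These customers start by time $t$, and hence before any of the $j$ earlier customers leaves. So at most $s-j$ of them are in service at any time. All of them are served within $(-T,t+h]$. □

Our upper bounds on the tail come from the following lemma.

LEMMA 3.2. *Let $R_1,\dots,R_s$ be distributed as in (3.2), and let $X_1,\dots,X_s$ be right-continuous compound Poisson processes with Lévy measure $\nu$, all independent. For $t\ge0$, $\mathbf P(W>t)$ is at most the probability that there exist $u_1,\dots,u_s\ge0$ with*
$$R_j+X_j(u_j)>t+u_1+\cdots+u_s\qquad\text{for all }j=1,\dots,s. \tag{3.5}$$

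PROOF. We may assume that $F$ has no atom at zero. As in Gamarnik and Goldberg [7], equip each server with a stationary renewal process on $\mathbb R$ with interval distribution $F$. These processes are independent of each other and of the arrivals. Almost surely, no two epochs or arrival times coincide.

Admit only the arrivals in $(-T,0)$ and the test customer. At each renewal epoch, the longest-waiting customer, if there is one, begins service. That customer's service time is the renewal interval which begins at this epoch.

Condition on the arrival times and on each server's first epoch after $-T$, and reveal the later intervals in the order of their left endpoints. Each interval has distribution $F$ given those revealed before it, and whether it goes to a customer is decided before it is revealed. Hence the customers' service times are i.i.d. with distribution $F$ and are independent of the arrivals. The starting times are admissible. So the test customer's starting time $W'$ is at least the first-come–first-served waiting time in a queue started empty at $-T$. It suffices to bound $\mathbf P(W'>t)$ uniformly in $T$.

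Let $e_1>e_2>\cdots$ be the epochs of all servers in $(-\infty,t]$. Let $-\xi_1,-\xi_1-\xi_2,\dots$ be the Poisson arrival times before $0$. Suppose that $W'>t$, and let $e_{i+1}$ be the first epoch in the list at which nobody begins service. Nobody is waiting at $e_{i+1}$. Hence $e_{i+1}<0$, and the $i$ customers who start at $e_1,\dots,e_i$ arrive in $(e_{i+1},0)$. Thus
$$\xi_1+\cdots+\xi_i<-e_{i+1}. \tag{3.6}$$

Write the epochs of server $j$ in $(-\infty,t]$ as $t-R_j$, $t-R_j-\sigma_{j,1}$, $t-R_j-\sigma_{j,1}-\sigma_{j,2}$, and so on. By stationarity, $R_j$ is distributed as in (3.2), the $\sigma_{j,l}$ have distribution $F$, and all these variables are independent.

Attach the mark $\xi_l$ to the epoch $e_l$, and let $\xi_{j,1},\xi_{j,2},\dots$ be the successive marks of server $j$. Given the renewal processes, the $\xi_{j,l}$ are i.i.d. exponential with rate $\lambda$. Consequently, the processes
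$$X_j(u)=\sum_{l\ge1}\sigma_{j,l}\mathbf 1_{\{\xi_{j,1}+\cdots+\xi_{j,l}\le u\}}$$
and the $R_j$ have the joint distribution in the statement.

If server $j$ owns $i_j$ of the epochs $e_1,\dots,e_i$, put $u_j=\xi_{j,1}+\cdots+\xi_{j,i_j}$. Then $\sum_ju_j=\xi_1+\cdots+\xi_i$. The next epoch of server $j$ in the list is $t-R_j-X_j(u_j)$, and it is at most $e_{i+1}$. Now (3.5) follows from (3.6). □

3.2. *Proof of Theorem 2.1.* Write $a=r+b$ with $r,b>0$. For $M>1$, let $\lambda=r+b/M$ and
$$\nu_F(dx)=\bigl(re^{-x}+bM^{-2}e^{-x/M}\bigr)\,dx,\qquad\nu_G(dx)=aM^{-2}e^{-x/M}\,dx.$$
The mass of $\nu_G$ is $a/M<\lambda$, and the rest of $G$ is placed at zero. Since
$$\ell_F(t)=re^{-t}+be^{-t/M}\le ae^{-t/M}=\ell_G(t),$$
we have $F\le_{cx}G$. Also, $\mathbf P(W_G>0)=D_s(a)$, where $D_s(a)$ is the probability of delay in the $M/M/s$ queue with offered load $a$.

Call the two types of customers under $F$ short and long. Let $I_k$ be the event that a $k$-server queue fed only by the short customers arriving in $(-T,0)$ has an idle server at time $0$. As $T\to\infty$, $\mathbf P(I_k)$ tends to $1-D_k(r)$ if $r<k$, and to zero if $r>k$. Let $L$ be the event that a long customer who arrived by time $-T$ is present at time $0$. Then
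$$\{W_F=0\}\subset I_s,\qquad\{W_F=0\}\cap L\subset I_{s-1}. \tag{3.7}$$
The first inclusion follows by deleting customers. For the second, note that on $\{W_F=0\}\cap L$ the starting times of these short customers and of the test customer are admissible for $s-1$ servers.

Suppose first that $a\le s-1$. The number of long customers with $\alpha\le-T$ and $\alpha+\sigma>0$ is Poisson with mean $be^{-T/M}$ and is independent of the short customers. If it is positive, then $L$ occurs. Using (3.7) and letting first $M$ and then $T$ tend to infinity, we obtain
$$\liminf_{M\to\infty}\mathbf P(W_F>0)\ge e^{-b}D_s(a-b)+(1-e^{-b})D_{s-1}(a-b).$$
As $b\downarrow0$, the right-hand side equals
$$D_s(a)+b\bigl(D_{s-1}(a)-D_s(a)-D_s'(a)\bigr)+o(b),$$
where $D_{s-1}(s-1)=1$. By Lemma A.1, this exceeds $D_s(a)$ for small $b$.

Suppose now that $a>s-1$, and take $r\in(s-1,a)$. Fix $H>0$ and consider three exceptional events.

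- A long customer is in service at time $0$ with elapsed service time at most $T$. By (3.1), this has probability at most $bT/M$.
- The event $\{W_F=0\}\cap L$ occurs. By (3.7), this has probability at most $\mathbf P(I_{s-1})$.
- The short customers in service at time $0$ have more than $H$ units of work left. By (3.1) and Markov's inequality, this has probability at most $r/H$.

Outside these events, $W_F=0$ implies that the total work at time $0$ is at most $H$. Then $X(T+u)\le H+s(T+u)$ for all $u\ge0$, so
$$\sup_{u\ge0}\bigl(X(T+u)-X(T)-su\bigr)\le H+sT.$$
This supremum is independent of $I_s$ and is distributed as $V(s)$. By (3.3), the sum (3.2) has no long term with probability $(s-a)/(s-r)$. A long term is exponential with mean $M$. Therefore
$$\mathbf P(W_F=0)\le\frac{bT}M+\mathbf P(I_{s-1})+\frac rH+\mathbf P(I_s)\Bigl(\frac{s-a}{s-r}+\frac{H+sT}M\Bigr).$$
Letting first $M$ and then $T$ and $H$ tend to infinity gives
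$$\limsup_{M\to\infty}\mathbf P(W_F=0)\le\frac{s-a}{s-r}\bigl(1-D_s(r)\bigr)<1-D_s(a),$$
where the last inequality holds by Lemma A.1. □

REMARK 3.1. The atom of $G$ at zero is inessential. Replace every service time $\sigma$ by $(1-\delta)\sigma+\delta\mathbf E\sigma$, which preserves the load and the convex order. For small $\delta_0$, the queue with service times $\sigma+\delta_0\mathbf E\sigma$ is stable, so it is a.s. empty at some negative time. The queues with $\delta\le\delta_0$ are empty at that time too. The departure times of the finitely many customers who arrive between then and $0$ are continuous in $\delta$, and they are a.s. nonzero at $\delta=0$. Both probabilities of delay are thus continuous at $\delta=0$.

3.3. *Proof of Theorem 2.2.* The lower bound is (3.4) with $t=0$.

Let $B$ be the number of busy servers at time $0$, and let $N$ be the number of customers with $\alpha<0<\alpha+\sigma$. Then $N$ is Poisson with mean $a$, $B\ge N\wedge s$, and $\mathbf EB=a$ by (3.1). For $j\le s$, we have $(j-B)^+\le(j-N)^+$. As the means are equal, it follows that $\mathbf E(B-j)^+\le\mathbf E(N-j)^+$.

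We pass from this inequality to a tail bound as in Bentkus [3]. The sequence $\mathbf P(N\ge j)$, $j\in\mathbb Z$, is log-concave. With $q=\pi(s+1,a)/\pi(s,a)$, we therefore have $\mathbf P(N\ge j)\le\pi(s,a)q^{j-s}$ for all $j$. For every integer $d\ge1$,
$$d\,\mathbf P(W>0)=d\,\mathbf P(B=s)\le\mathbf E(N-s+d)^+\le\pi(s,a)\frac{q^{1-d}}{1-q}.$$
Take $d=\lfloor1/(1-q)\rfloor$, so that $1/(d+1)<1-q\le1/d$. The function $x(1-x)^{d-1}$ increases on $[0,1/d]$. Hence $d(1-q)q^{d-1}\ge(d/(d+1))^d>1/e$. □

3.4. *Proof of Theorem 2.3.* Let $p(t)=\mathbf P(V(s)>t)$, which is the tail of the workload at a single server of speed $s$. We need the following bounds, which are proved in Section 4.

THEOREM 3.1. *Let $\theta\in(0,1/2]$. There exists $C\ge1$, depending only on $s$ and $\theta$, such that the following assertions hold for all $\nu$ with load $a<s$, all $t>0$ and all $n,k\in\{1,\dots,s\}$.*

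1. *If $n=1$ or $a\le s-n+1-\theta$, then $\mathbf P(W>Ct)\le Cp(t)^n$.*
2. *If $k=s$ or $a\ge s-k+\theta$, then $\mathbf P(W>t/C)\ge p(t)^k/C$.*

If $F\le_{cx}G$, then $p_F\le p_G$ by (3.2). So, whenever $n\le k$ satisfy the above conditions,
$$\mathbf P(W_F>t)\le Cp_F(t/C)^n\le Cp_G(t/C)^n\le C^2\,\mathbf P(W_G>t/C^2)^{n/k}.$$
This extends to $t=0$ by right continuity. It remains to choose the parameters.

- If $a$ is not an integer, take $n=k=s-\lfloor a\rfloor$, and let $\theta$ be the distance from $a$ to the nearest integer.
- If $a$ is an integer, take $n=s-a$, $k=n+1$ and $\theta=1/2$.
- For the last assertion of the theorem, take $n=1\vee\lfloor s-a+1/2\rfloor$, $k=(n+1)\wedge s$ and $\theta=1/2$. Then $n/k\ge1/2$. □

3.5. *Proof of Theorem 2.4.* Both parts use the same construction. Let $\varepsilon_1\le1/16$ and $\varepsilon_{j+1}=\varepsilon_j^3$. For part 1, the sequence consists of the single term $\varepsilon_1=\varepsilon$. For part 2, it is infinite. In either case,
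$$2\sum_{i>j}\varepsilon_i\le\varepsilon_j^2. \tag{3.8}$$
Set $M_0=1$ and, recursively,
$$w_j=2aM_{j-1}/\varepsilon_j^2,\qquad m_j=w_j/\varepsilon_j,$$
with $M_j\ge2m_j$ to be chosen below. Define
$$\nu_F=\Bigl(a-2\sum_j\varepsilon_j\Bigr)\delta_1+\sum_j\varepsilon_j\Bigl(\frac{\delta_{m_j}}{m_j}+\frac{\delta_{M_j}}{M_j}\Bigr).$$
Obtain $\nu_G$ by replacing each $\delta_{m_j}$ with
$$\frac{M_j-m_j}{M_j-1}\,\delta_1+\frac{m_j-1}{M_j-1}\,\delta_{M_j},$$
which is a probability measure with mean $m_j$. The two measures have load $a$ and the same finite mass $\lambda$. By Jensen's inequality, $F\le_{cx}G$. We prove that, with $K$ depending only on $s$,
$$\mathbf P(W_F>m_j)\ge\varepsilon_j^n/K,\qquad\mathbf P(W_G>w_j)\le K\varepsilon_j^{n+1}. \tag{3.9}$$
Part 1 is then immediate. Part 2 follows on taking $t=m_j$, because $m_j/C\ge w_j$ for all large $j$.

Fix $j$, and abbreviate $\varepsilon_j,w_j,m_j,M_j$ to $\varepsilon,w,m,M$.

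*The queue with distribution $F$.* Let $\tilde X(u)$ be the work brought in $(-u,0)$ by customers of size at most $m$. The law of $\tilde X$ does not depend on $M$. By (3.8), its load $r$ lies in $[a-2\varepsilon,a-\varepsilon]$.

Apply (3.2) to $\sup_u(\tilde X(u)-au)$. By (3.3), the number of terms assigned to size $m$ is geometric with ratio $\varepsilon/(a-r+\varepsilon)\ge1/3$. These terms are uniform on $(0,m)$. With probability at least $6^{-4a}$, there are at least $4a$ of them and the first $4a$ all exceed $m/2$. We can therefore choose $M\ge2m$ so large that
$$\mathbf P\Bigl(\sup_{u\le M/4}\bigl(\tilde X(u)-au\bigr)>2am\Bigr)\ge\frac{6^{-4a}}2. \tag{3.10}$$

The number of customers of size $M$ arriving in $(-M/2,-M/4]$ is Poisson with mean $\varepsilon/4$ and is independent of $\tilde X$. Suppose that there are at least $n$ of them and that $W_F\le m$. Lemma 3.1, with $t=h=m$, then gives $\tilde X(u)\le a(u+2m)$ for all $u\le M/4$. By (3.10),
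$$\mathbf P(W_F>m)\ge\tfrac12\,6^{-4a}\,\pi(n,\varepsilon/4).$$
In view of (1.1), this proves the first inequality in (3.9).

*The queue with distribution $G$.* Let $R$ and $X$ be independent and distributed as in Lemma 3.2 for $\nu_G$. Define the events
$$A_1=\Bigl\{R+\sup_{u\le16M}\bigl(X(u)-au\bigr)>w\Bigr\},$$
$$A_2=\bigl\{R+X(v)>(a+1)v\text{ for some }v\ge8M\bigr\}.$$
Suppose that (3.5) holds with $t=w$, and put $U=u_1+\cdots+u_s$.

If $U\le8(a+1)M$, then the $n+1$ smallest of the $u_i$ are at most $U/a\le16M$. Hence $A_1$ occurs for $n+1$ of the pairs $(R_i,X_i)$. If $U>8(a+1)M$, then the $n$ smallest of the $u_i$ are at most $v=U/(a+1)$, and $v>8M$. Hence $A_2$ occurs for $n$ of the pairs. By Lemma 3.2 and independence,
$$\mathbf P(W_G>w)\le2^s\bigl(\mathbf P(A_1)^{n+1}+\mathbf P(A_2)^n\bigr). \tag{3.11}$$

Split $X=X'+X''+X'''$ according to whether the size is at most $M_{j-1}$, equal to $M$, or greater than $M$. Under $\nu_G$, the load of each size $M_i$ lies in $[\varepsilon_i,2\varepsilon_i]$. So the loads of the three parts are at most $a-\varepsilon$, $2\varepsilon$ and $\varepsilon^2$, respectively. By (3.2), the variable $V'=\sup_u(X'(u)-au)$ has mean at most $aM_{j-1}/\varepsilon$.

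The event $A_1$ requires that $R>M_{j-1}$, or that $X''+X'''$ jump by time $16M$, or that $V'>w/2$. These events have probabilities at most $3\varepsilon$, $48\varepsilon$ and $\varepsilon$. Hence $\mathbf P(A_1)\le52\varepsilon$.

Next, suppose that
$$R\le M,\qquad V'\le M,\qquad\sup_u\bigl(X''(u)-u/4\bigr)\le M,\qquad\sup_u\bigl(X'''(u)-u/4\bigr)=0.$$
Then $R+X(v)\le3M+(a+1/2)v$ for all $v$, so $A_2$ does not occur. Each of the first two conditions fails with probability at most $\varepsilon^2$. Failure of the third requires at least two terms in (3.2), which has probability at most $(8\varepsilon)^2$. The fourth fails with probability at most $4\varepsilon^2$. Hence $\mathbf P(A_2)\le70\varepsilon^2$.

Since $2n\ge n+1$, (3.11) gives the second inequality in (3.9). □

## 4. Proof of Theorem 3.1.

4.1. *The upper bound.* Put $\rho=a/s$, so that $p(t)=\mathbf P(\Gamma(\rho)>t)$. We first compare geometric sums with different ratios.

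LEMMA 4.1. *Let $N$ be a natural number with $2s(1-\theta/s)^{N-1}\le1$. If $q\le2s\rho$ and $q\le1-\theta/s$, then*
$$\mathbf P(\Gamma(q)>Nt)\le2sN\,p(t).$$

PROOF. The hypotheses give $q^N\le\rho$. Divide the terms of $\Gamma(q)$ into $N$ groups according to their indices modulo $N$. For $j\ge1$, a given group has at least $j$ terms with probability at most $q^{1+(j-1)N}\le2s\rho^j$.

Let $J$ be the first index with $R_1+\cdots+R_J>t$. The sum of a given group exceeds $t$ with probability at most $2s\,\mathbf E\rho^J=2s\,p(t)$. If $\Gamma(q)>Nt$, then the sum of some group exceeds $t$. □

Let $c=s-n+1$, which exceeds $a$. If (3.5) holds, then the $n$ smallest of the $u_j$ satisfy $cu_j\le u_1+\cdots+u_s$. For each of these indices,
$$R_j+\sup_u\bigl(X_j(u)-cu\bigr)>t.$$
By (3.2), the left-hand side is distributed as $\Gamma(a/c)$ conditioned on $\kappa\ge1$. Lemma 3.2 therefore gives
$$\mathbf P(W>t)\le\binom sn\Bigl(\frac ca\,\mathbf P\bigl(\Gamma(a/c)>t\bigr)\Bigr)^n. \tag{4.1}$$

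Suppose that $a\ge1/2$, so that $c/a\le2s$. If $n=1$, then $a/c=\rho$ and (4.1) is the required bound. If $n>1$, then $q=a/c$ satisfies $q\le s\rho$ and $q\le1-\theta/s$, and Lemma 4.1 applies.

If $a<1/2$, add an independent Poisson stream of customers of size $\delta$ and load $1/2-a$. This can only increase $W$. Apply (4.1) to the enlarged queue with $n=s$ and $c=1$, and let $\delta\downarrow0$. The terms of (3.2) assigned to the added stream vanish in the limit. Since $\Gamma(q)$ has no positive atoms, (3.3) yields
$$\mathbf P(W>t)\le\bigl(2\,\mathbf P(\Gamma(q)>t)\bigr)^s,\qquad q=\frac a{a+1/2}.$$
Here $q\le2s\rho$ and $q\le1/2\le1-\theta/s$. Lemma 4.1 and the inequality $p(t)^s\le p(t)^n$ complete the proof of part 1.

4.2. *The lower bound.* We combine two estimates.

LEMMA 4.2. *For all $u>0$, $\mathbf P(W>u)\ge p(2su)-\ell(u)$.*

PROOF. By (3.1), the expected number of customers in service at time $u$ with remaining service time greater than $u$ is $\ell(u)$. Suppose that there is no such customer and that $W\le u$. Then everyone who arrived before time $0$ has left by time $2u$. Hence $X(T)\le s(T+2u)$ for all $T\ge0$, that is, $V(s)\le2su$. □

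LEMMA 4.3. *Let $\eta=\theta^2/(64s)$. If $k=s$ or $a\ge s-k+\theta$, then*
$$\mathbf P(W>\eta u/2)\ge c_0\,\ell(u)^k\qquad\text{for all }u>0,$$
*where $c_0>0$ depends only on $s$ and $\theta$.*

PROOF. For $k=s$, this follows from (3.4) and (1.1). Let $k<s$.

If the sizes greater than $\eta u$ carry load at least $\theta/2$, then $\ell(\eta u/2)\ge\theta/4$. By (3.4), $\mathbf P(W>\eta u/2)\ge\pi(s,\theta/4)$. This suffices because $\ell(u)\le s$.

Otherwise, the sizes not exceeding $\eta u$ carry load at least $s-k+\theta/2$. Let $Z$ be the work that such customers bring in $(-u/2,0)$. Then $\operatorname{Var}Z\le s\eta u^2/2$ and
$$\mathbf EZ-(s-k)(u/2+2\eta u)\ge\theta u/4-2s\eta u\ge\theta u/8.$$
By Chebyshev's inequality, $Z>(s-k)(u/2+2\eta u)$ with probability at least $1/2$.

The number of customers with $\alpha\le-u/2$ and $\alpha+\sigma>u/2$ is Poisson with mean $\ell(u)$ and is independent of $Z$. Lemma 3.1, with $T=u/2$ and $t=h=\eta u$, gives
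$$\mathbf P(W>\eta u)\ge\tfrac12\,\pi(k,\ell(u)).$$
It remains to apply (1.1). □

Now take $u=t/(2s)$. If $\ell(u)\le p(t)/2$, then Lemma 4.2 gives $\mathbf P(W>u)\ge p(t)/2\ge p(t)^k/2$. If $\ell(u)>p(t)/2$, then Lemma 4.3 gives $\mathbf P(W>\eta u/2)\ge c_02^{-k}p(t)^k$. This proves part 2 of Theorem 3.1. □

## APPENDIX: ERLANG'S DELAY FORMULA

LEMMA A.1. *Let $s\ge2$. The function $(1-D_s(a))/(s-a)$ is strictly increasing on $(0,s)$. For $0<a\le s-1$, with $D_{s-1}(s-1)=1$,*
$$D_{s-1}(a)-D_s(a)-D_s'(a)>0.$$

PROOF. Let $Y$ be a Poisson random variable with mean $a$ conditioned to be at most $s-1$. It is distributed as the number of customers in the stationary $M/M/s$ queue, given that some server is idle. Put
$$\beta=\mathbf P(Y=s-1),\qquad\mu=\mathbf E(s-1-Y),\qquad d=s-1-a.$$
The mean number of idle servers is $s-a$ with $s$ servers. With $s-1$ servers it is $d$, provided that $d\ge0$. Hence
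$$1-D_s(a)=\frac{d+1}{1+\mu},\qquad1-D_{s-1}(a)=\frac{d(1-\beta)}\mu\quad(d\ge0). \tag{A.1}$$

The identity $j\,\mathbf P(Y=j)=a\,\mathbf P(Y=j-1)$, valid for $1\le j\le s-1$, gives
$$\mathbf EY=a(1-\beta),\qquad\mathbf E\,Y(s-1-Y)=a(\mu-1+\beta).$$
Thus $\mu=d+a\beta$ and
$$v:=\frac{\operatorname{Var}Y}a=1-\beta-\beta\mu>0.$$
Differentiating the distribution of $Y$ in $a$ shows that $\mu'=-v$. The first assertion now follows from (A.1). Finally,
$$D_{s-1}(a)-D_s(a)-D_s'(a)=\frac d{1+\mu}-\frac{d(1-\beta)}\mu+\frac{(d+1)v}{(1+\mu)^2}=\frac{v(\mu-d)}{\mu(1+\mu)^2},$$
which is positive because $\mu-d=a\beta$. □
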